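\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\def\t{\mathfrak t}
\def\z{\mathfrak z}
\def\fa{\mathfrak a}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\TT{\mathbb T}
\def\cT{\mathcal T}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\one{\mathbf 1}
\def\Spin{\mathrm{Spin}}
\def\PSO{\mathrm{PSO}}
\def\sgn{\operatorname{sgn}}
\def\End{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem*{againA}{Theorem \ref{structure}}
\newtheorem*{againB}{Theorem \ref{dyadic}}
\newtheorem*{againC}{Theorem \ref{classification}}
\newtheorem*{againD}{Theorem \ref{codes}}
\newtheorem*{againE}{Theorem \ref{torsion}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Sectors, spheres and Langlands duality for compact connected Lie groups}
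\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niblo, Plymen and Wright proved that the sectors of the extended quotients for the two forms of $E_6$ are homotopy equivalent, and conjectured the same for all Langlands dual semisimple groups. With Majda they have since treated the simple groups, finding exceptions in type $D$. We determine the homotopy type of every sector of every compact connected Lie group. This reveals new counterexamples, built from simple factors which individually satisfy the conjecture, and gives a complete classification of the root systems for which the conjecture holds. It always holds after inverting $2$. As an application we show that the equivariant $K$-theory of the maximal torus of a spin group can contain torsion, answering a question of Majda, Niblo, Plymen and Wright.
\end{abstract}

\maketitle

\section*{Introduction}

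Extended quotients of maximal tori provide geometric models for the tempered representations of affine Weyl groups and of $p$-adic groups. Let $G$ be a compact connected Lie group with maximal torus $\cT=\t/\Gamma$ and Weyl group $W$, and let $\cT^\vee$ be the maximal torus of the Langlands dual $G^\vee$. The extended quotient of $\cT$ is the disjoint union, over the conjugacy classes of $W$, of the \emph{sectors} $\cT^w/Z_W(w)$. Dual sectors have the same Betti numbers, a phenomenon which goes back to Thaddeus \cite{Tha}. Niblo, Plymen and Wright showed that they are homotopy equivalent in type $A_n$ \cite{NPWA} and in type $E_6$ \cite[Theorem 6]{NPWE}, and they conjectured this for all semisimple groups. We say that $G$ has \emph{sector duality} if
\[
\cT^w/Z_W(w)\simeq(\cT^\vee)^w/Z_W(w)\qquad\text{for every } w\in W.
\]

The closest earlier work is that of Majda, Niblo, Plymen and Wright \cite{MNPW}. They compute the sectors in types $B$, $C$ and $D$, extending Solleveld \cite{Sol}, and combine this with the computation for $E_7$ in Majda's thesis. They find that sector duality fails for $\Spin(2n)$ and $\PSO(2n)$ when $n\geq 9$ is odd or $n\geq16$, that it holds in the other cases, and that inverting $2$ restores it. Their Theorem 1 and Corollary 2 are worded for semisimple groups, but the underlying computations concern irreducible root systems. A semisimple group is a central quotient of a product of simple groups, and its sectors need not be products. We will see that their list of exceptions is incomplete in this generality. For instance, sector duality fails for the quotient of
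\[
\Spin(8)\times\Spin(8)\times \mathrm{SU}(2)
\]
by a central involution which is non-trivial in each factor.

Our first result describes the sectors of all compact connected groups. Call an element of an irreducible Weyl group \emph{spherical of degree $k$} in the following two cases:
\begin{itemize}
\item the type is $D_n$, there are no negative cycles, there are exactly $k\geq2$ cycles of odd length, and these $k$ lengths are distinct;
\item the type is $E_7$, the element has Carter type $A_4\times A_1$, and $k=2$.
\end{itemize}
For a general $w\in W$, let $k_1,\dots,k_r$ be the degrees of the spherical elements among its components in the irreducible factors of $W$. Put
\[
M_w=\TT^a\times S^{k_1}\times\dots\times S^{k_r},\qquad a=\dim\t^{Z_W(w)}.
\]

\def\thmA{Let $G$ be a compact connected Lie group and $w\in W$. Each component of $\cT^w/Z_W(w)$ is homotopy equivalent to $M_w/\Pi$, where $\Pi$ is a finite abelian $2$-group acting by translations on the torus and by rotations on each sphere.}
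\begin{theorem}\label{structure}\thmA\end{theorem}

The action is given explicitly by formula \eqref{model}. Since $M_w$ does not depend on the lattice, we can compare dual groups.

\def\thmB{Let $G$ be a compact connected Lie group and $w\in W$. If $w$ has no spherical component then $\cT^w/Z_W(w)\simeq(\cT^\vee)^w/Z_W(w)$. For arbitrary $w$ the components of these sectors have abelian fundamental groups, and there are maps between the sectors, in both directions, inducing bijections on $\pi_0$ and isomorphisms on $H_*(-;\Z[\frac12])$ and on $\pi_i\otimes\Z[\frac12]$ for all $i\geq1$.}
\begin{theorem}\label{dyadic}\thmB\end{theorem}

For simple groups these two theorems recover results of the papers above, whose sector computations we do not use. We can also say exactly how far the $E_6$ theorem extends without inverting $2$. Call an irreducible root system \emph{even} if its connection index is even, that is, if it has type $A_{2r+1}$, $B_n$, $C_n$, $D_n$ or $E_7$. Put
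\[
\cD=\{D_4,D_6,D_8,D_{10},D_{12},D_{14}\},\qquad
\cC=\{A_3,A_5,A_7,\dots\}\cup\{D_5,D_7\}.
\]

\def\thmC{Sector duality holds for all compact connected semisimple groups with root system $\Phi$ if and only if none of the following occurs among the irreducible components of $\Phi$:
\begin{itemize}
\item[(i)] a component $D_n$ with $n\geq9$ odd or $n\geq16$;
\item[(ii)] two components in $\cD\cup\{E_7\}$, and a third which is even;
\item[(iii)] a component in $\cD$, two in $\cC$, and a fourth which is even;
\item[(iv)] a component in $\cD$, one in $\cC$, and a third of type $A_{4r-1}$ with $r\geq2$.
\end{itemize}}
\begin{theorem}\label{classification}\thmC\end{theorem}

Obstruction (i) is the one found in \cite{MNPW}. It follows that every semisimple group of rank at most $8$ has sector duality, and that in rank $9$ counterexamples exist precisely for the root systems $D_9$ and $D_4\times D_4\times A_1$. For a root system on the list the answer depends on the lattice. We do not classify the good lattices in general, but for powers of $E_7$ we show that sector duality holds only when it is trivially true.

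\def\thmD{Let $G$ be the quotient of the simply connected group of type $E_7^m$ by a subgroup $C$ of its centre $\F_2^m$, and suppose that $G$ has no simple direct factor. Then $G$ has sector duality if and only if $C=C^\perp$.}
\begin{theorem}\label{codes}\thmD\end{theorem}

The introduction of \cite{MNPW} leaves open a dichotomy. Either the torsion in the sectors of $\PSO(2n)$ is invisible in equivariant $K$-theory, or the equivariant theory for $\Spin(2n)$ has torsion which its sectors do not detect. We show that the second alternative holds.

\def\thmE{Let $n\geq9$ be odd or $n\geq16$, and let $\cT$ and $\cT^\vee$ be the maximal tori of $\Spin(2n)$ and $\PSO(2n)$. Then $K^n_W(\cT)$ and $K_W^{n+1}(\cT^\vee)$ contain elements of order $2$, although every sector of $\cT$ has torsion-free cohomology.}
\begin{theorem}\label{torsion}\thmE\end{theorem}

The main tool is Proposition \ref{lifting}, which lifts reflections from a relative Weyl group to centralisers in the affine Weyl group. It removes the need to enumerate conjugacy classes.

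\setcounter{tocdepth}{1}
\tableofcontents

\section{Components of sectors}

Identify $\t$ with $\t^*$ by a $W$-invariant inner product. Write $\t=\z\oplus\t_1\oplus\dots\oplus\t_m$ and $W=W_1\times\dots\times W_m$, where $\z=\t^W$ and the $W_i$ are irreducible. Let $Q=\bigoplus Q_i$ and $P=\bigoplus P_i$ be the coroot and coweight lattices, and put $\Omega_i=P_i/Q_i$ and $\Omega=P/Q$. The Weyl group acts trivially on $\Omega$. We have $Q\subseteq\Gamma\subseteq\z\oplus P$, and we set
\[
\cK=\Gamma/Q\subseteq\z\times\Omega.
\]
For $G^\vee$ the roles of $Q\subseteq P$ are played by the dual lattices $P^*\subseteq Q^*$, and that of $\Omega$ by its Pontryagin dual $\widehat\Omega$. Every subgroup $\cK$ of $\Omega$ arises from a semisimple group, whose dual corresponds to the annihilator $\cK^\perp$.

A \emph{lift} of $w\in W$ is an affine map $x\colon t\mapsto wt+\gamma$, with $\gamma\in P$, which has a fixed point. Thus $\gamma\in(1-w)\t=(\t^w)^\perp$. The fixed set $\t^x$ is a coset of $\t^w$ and determines the lift. Hence an affine map with linear part in $Z_W(w)$ commutes with $x$ if and only if it preserves $\t^x$.

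The preimage of $\cT^w$ in $\t$ is the disjoint union of the sets $\t^x$ over the lifts with $\gamma\in\Gamma$. Each component of the sector therefore has the form
\begin{equation}\label{component}
\t^x/Z_{\Gamma\rtimes W}(x).
\end{equation}

\begin{lemma}\label{count}
Dual sectors have the same number of components.
\end{lemma}
\begin{proof}
By \cite[Theorems 2 and 3]{NPWE} the finite groups $\pi_0(\cT^w)$ and $\pi_0((\cT^\vee)^w)$ are Pontryagin dual, and the actions of $Z_W(w)$ on them are dual. An automorphism of a finite abelian group has as many fixed points as its dual. By Burnside's lemma the two actions have the same number of orbits.
\end{proof}

We will simplify \eqref{component} by the familiar contraction of an alcove to its barycentre, used repeatedly in \cite{NPWE}. By a crystallographic group we mean a discrete cocompact group of isometries of a Euclidean affine space.

\begin{lemma}\label{collapse}
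Let $H$ be a crystallographic group on $E$. Let $V$ be a space of vectors which is stable under the linear parts of $H$ and is spanned by normals of reflections in $H$. Then $H$ induces a crystallographic group on $E/V$, and $E/H\to(E/V)/H$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The group $H$ respects the orthogonal decomposition $E=E_1\times E/V$, where $E_1=E/V^\perp$. The reflections in $H$ with normal in $V$ generate a normal subgroup $R$ acting only on $E_1$. A closed chamber $\Delta$ of $R$ in $E_1$ is a convex strict fundamental domain \cite[V.3]{Bou}. Conjugation by translations in $H$ places each mirror in an equally spaced parallel family, and the normals span $V$, so $\Delta$ is compact.

Now $H=R\rtimes H_\Delta$, where $H_\Delta$ is the stabiliser of $\Delta$, and $E/H=(\Delta\times E/V)/H_\Delta$. The group $H_\Delta$ fixes the barycentre $b$ of $\Delta$, so it acts properly and cocompactly on $\{b\}\times E/V$. The linear contraction of $\Delta$ to $b$ is equivariant.
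\end{proof}

\section{Reflections in affine centralisers}

In this section and the next we assume $\z=0$. For a lift $x$ of $w$, let $Z(x)$ and $\widetilde Z(x)$ be the groups of elements commuting with $x$ in $Q\rtimes W$ and in $P\rtimes W$ respectively. Put $\Omega_x=\widetilde Z(x)/Z(x)\subseteq\Omega$.

After conjugation, the pointwise stabiliser of $\t^w$ in $W$ is a standard parabolic subgroup $W_J$ with fixed space $\t^w$. Let $N(w)=N_W(W_J)/W_J$ be the relative Weyl group. This is the group induced on $\t^w$ by its setwise stabiliser in $W$.

\begin{proposition}\label{lifting}
Let $x$ be a lift of $w$. Every reflection in $N(w)$ is the linear part of a reflection of $\t^x$ induced by an element of $Z(x)$.
\end{proposition}

We begin with the case $-1\in W$. Here $2\Omega=0$, because $-1$ acts trivially on $\Omega$. Recall that every element of a finite Weyl group is conjugate to its inverse \cite{Car}.

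\begin{lemma}\label{real}
If $-1\in W$, then for each lift $x$ there is $h\in Q\rtimes W$ which fixes $\t^x$ pointwise and satisfies $hxh^{-1}=x^{-1}$.
\end{lemma}
\begin{proof}
Choose $p\in\t^x$ lying only on those affine root hyperplanes which contain $\t^x$. Its stabiliser $R$ in $Q\rtimes W$ is the finite Weyl group generated by the reflections in these hyperplanes. It fixes $\t^x$ pointwise and is transitive on the closed alcoves containing $p$. So $x=u\sigma$, where $u\in R$ and $\sigma$ fixes $p$ and preserves one such alcove. The stabiliser of an alcove in $P\rtimes W$ is isomorphic to $\Omega$. Hence $\sigma^2=1$, and $\sigma$ acts on $R$ by an automorphism of its Dynkin diagram.

It suffices to solve $hu\,\sigma(h)^{-1}=\sigma(u)^{-1}$ in $R$, and we may treat each $\sigma$-orbit of irreducible factors separately. If $\sigma$ exchanges two factors, the $R$-class of $(u_1,u_2)\sigma$ is determined by the class of $u_1u_2$. The inverse corresponds to $(u_1u_2)^{-1}$, which lies in the same class. If $R$ is irreducible, then $R\langle\sigma\rangle$ acts on the span of its roots as $R$, as $R\times\{\pm1\}$, or as a Weyl group of type $B$. In each of these groups $u\sigma$ is conjugate to its inverse. If the conjugating element is not in $R$, we multiply it by $u\sigma$.
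\end{proof}

The next argument uses a variant of the pairing of component groups in \cite[Section 1]{NPWE}, which in turn generalises a pairing of Reeder.

\begin{lemma}\label{minus}
If $-1\in W$, then for each lift $x$ some element of $Z(x)$ acts on $\t^x$ with linear part $-1$.
\end{lemma}
\begin{proof}
Consider the finite groups
\[
F=\{t:(1-w)t\in P\}/(Q+\t^w),\qquad F'=\{u:(1-w)u\in Q^*\}/(P^*+\t^w)
\]
and the pairing
\[
\beta(t,u)=\langle(1-w)t,u\rangle=\langle t,(1-w^{-1})u\rangle\in\R/\Z.
\]
The vectors $(1-w)t$ fill $P\cap(\t^w)^\perp$, whose annihilator is $P^*+\t^w$, and likewise with the variables exchanged. So $\beta$ is well defined and perfect.

Let $C=Z_{W_J}(w)$ and choose $b\in W_J$ with $bwb^{-1}=w^{-1}$. Both $C$ and $b$ act on $F$ and $F'$. The pairing is $C$-invariant, while
\[
\beta(bt,bu)=\langle(1-w^{-1})t,u\rangle=-\beta(t,wu).
\]
Apply Lemma \ref{real} to the lift fixing a given $t$. The resulting element $h$ fixes $t$ and has linear part in $Cb$. Thus $b$ preserves every $C$-orbit in $F$. The same lemma for the dual root system shows that $b$ preserves every $C$-orbit in $F'$.

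Let $f$ be the indicator function of a $C$-orbit in $F$, and put $\hat f(u)=\sum_tf(t)e^{2\pi i\beta(t,u)}$. Both functions are $C$-invariant, hence $b$-invariant. Substituting $bt$ for $t$ in the sum, and using $w\in C$, we obtain
\[
\hat f(u)=\hat f(bu)=\hat f(-wu)=\hat f(-u).
\]
So $f$ is even. For $t\in\t^x$ there is therefore $c\in C$ with $-ct\equiv t$ modulo $Q+\t^w$. The element $-c\in Z_W(w)$, followed by a suitable translation in $Q$, preserves $\t^x$ and has the required linear part.
\end{proof}

If $c$ permutes the coordinates of $\R^l$ cyclically, then $(1-c)\Z^l$ is the lattice of integer vectors with sum zero. Moreover $P$ projects onto the coweight lattice of $W_J$. So when $W_J$ has only factors of type $A$, in each of which $w$ is necessarily a full cycle, we have
\begin{equation}\label{coxeter}
(1-w)P=Q_J=Q\cap(\t^w)^\perp,
\end{equation}
where $Q_J$ is the coroot lattice of $W_J$.

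\begin{proof}[Proof of Proposition \ref{lifting}]
Let $g\in W$ induce a reflection of $\t^w$ with mirror $\mathfrak h$, and write $x(t)=wt+\gamma$. The pointwise stabiliser of $\mathfrak h$ is a parabolic subgroup containing $w$ and $g$, so its fixed space is exactly $\mathfrak h$. Its coroot lattice lies in $Q$, and its coweight lattice contains $P\cap\mathfrak h^\perp$ and hence $\gamma$. We may therefore replace $W$ by this subgroup, acting on $\mathfrak h^\perp$. Now $\t^w$ is a line, and we may pass to the irreducible factor containing it. We need an element of $Z(x)$ reversing the line $\t^x$. Lemma \ref{minus} provides one if $-1\in W$, which leaves three cases.

\begin{itemize}
\item Case $A_{n-1}$. Since $g$ reverses $\t^w$, the two cycles of $w$ have the same length $l$. Write $w=(c,c)$ and $\gamma=(\gamma',\gamma'')$ in $\R^l\oplus\R^l$. The coordinates of $\gamma$ are congruent modulo $\Z$, and both $\gamma'$ and $\gamma''$ have sum zero. Hence $\gamma'-\gamma''=(1-c)\mu$ with $\mu\in\Z^l$. The map $(t',t'')\mapsto(t''+\mu,t'-\mu)$ lies in $Z(x)$ and reverses $\t^x$.

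\item Case $D_n$, $n$ odd. Here $Q$ consists of the integer vectors with even sum, and $P=\Z^n\cup(\Z+\frac12)^n$. There is one positive cycle. After conjugating by a signed permutation it is a cyclic permutation $c$ of the first $l$ coordinates. We have $l<n$, since $W$ cannot negate $\one=(1,\dots,1)$. The part $\gamma'\in\R^l$ of $\gamma$ has sum zero, and conjugation by integer translations changes it by arbitrary elements of $(1-c)\Z^l$.

If $\gamma\in\Z^n$ we may assume $\gamma'=0$. The maps $\rho_j(t',t'')=(j\one-t',t'')$, for $j=0,1$, commute with $x$ and reverse $\t^x$. For even $l$ we have $\rho_0\in W$. For odd $l$, let $y$ agree with $x$ on the coordinates of one negative cycle and be the identity on the others. It commutes with $x$, fixes $\t^x$ pointwise and changes an odd number of signs. One of $\rho_0y$ and $\rho_1y$ then lies in $Q\rtimes W$.

If $\gamma\notin\Z^n$ then $l$ is even, and we may assume $\gamma'=(\frac12,-\frac12,\dots,\frac12,-\frac12)$. The element $(-c,1)\in W$ commutes with $w$ and fixes $\gamma$. So it lies in $Z(x)$, and it reverses $\t^x$.

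\item Case $E_6$. The line $\t^w$ is spanned by a fundamental coweight which is conjugate to its negative. The corresponding node is fixed by the diagram symmetry, so $W_J$ has type $A_5$ or $A_2^2\times A_1$. Thus $gwg^{-1}$ is conjugate to $w$ in $W_J$, and we may assume that $g$ commutes with $w$. For $t\in\t^x$,
\[
(1-w)(g-1)t=(g-1)\gamma\in Q\cap(\t^w)^\perp.
\]
By \eqref{coxeter}, $(g-1)t\in p+\t^w$ for some $p\in P$. Modulo $Q+\t^w$ we then have $(g^3-1)t\equiv(1+g+g^2)p\equiv3p\equiv0$. Hence $g^3$, followed by a translation in $Q$, preserves and reverses $\t^x$.\qedhere
\end{itemize}
\end{proof}

\section{Fixed sets and their quotients: irreducible root systems}

\subsection{A model for the spheres}

Let $\cE_k$ be the group of even sign changes of $\R^k$. Let $L_k$ be the lattice of integer vectors with even sum, so that $L_k^*=\Z^k\cup(\Z+\frac12)^k$.

\begin{lemma}\label{sphere}
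The space $\R^k/(L_k\rtimes\cE_k)$ is a $k$-sphere on which the translation group $L_k^*/L_k$ acts faithfully by rotations. The quotient by this group is $\R P^k$ for odd $k$, and the suspension of $\R P^{k-1}$ for even $k$.
\end{lemma}
\begin{proof}
For $t\in\R^k$ put $c_j=\cos\pi t_j$ and $s_j=\sin\pi t_j$. The group $L_k\rtimes\cE_k$ acts by even sign changes of the $c_j$ and, independently, by even sign changes of the $s_j$. An orbit is thus specified by $y=(c_j^2)\in[0,1]^k$, together with the sign of $\prod c_j$ if $\min y>0$ and the sign of $\prod s_j$ if $\max y<1$. Put
\[
\xi=\sgn\Bigl(\prod c_j\Bigr)\min y,\qquad
\eta=\sgn\Bigl(\prod s_j\Bigr)(1-\max y),\qquad v=y+\R\one.
\]
This is a continuous bijection from the compact orbit space to the unit sphere of the norm $|\xi|+|\eta|+\max v-\min v$ on $\R^2\oplus\R^k/\R\one$.

Translation by $(1,0,\dots,0)$ sends $(\xi,\eta,v)$ to $(-\xi,-\eta,v)$, and translation by $\frac12\one$ sends it to $((-1)^k\eta,\xi,-v)$. These are orthogonal maps of determinant $1$ generating a group of order $4$, and we pass to the round sphere by radial projection. Dividing by the first map doubles the angle in the $(\xi,\eta)$-plane and gives a sphere again. The second then acts as the antipodal map if $k$ is odd, and as the suspension of the antipodal map of $S^{k-1}$ if $k$ is even.
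\end{proof}

\subsection{The cores}

Call $w$ \emph{plain} if every lift is conjugate to $w$ by a translation in $Q$, that is, if $P\cap(\t^w)^\perp=(1-w)Q$. The identity is plain. For plain $w$ we have $P=Q+P^w$. Since
\[
Z(w)=Q^w\rtimes Z_W(w),\qquad\widetilde Z(w)=P^w\rtimes Z_W(w),
\]
it follows that $\Omega_x=\Omega$ for every lift $x$.

Let $V'\subseteq\t^w$ be the span of the normals of the reflections in $N(w)$, and let $U$ be its orthogonal complement in $\t^w$. For the exceptional groups we use the following facts from Howlett's determination of the groups $N_W(W_J)/W_J$ \cite{How}; see also the tables in \cite{KT}.
\begin{itemize}
\item[(H1)] In types $G_2$, $F_4$ and $E_6$ the group $N(w)$ acts trivially on $U$.
\item[(H2)] In types $E_7$ and $E_8$ we have $\dim U\leq1$, except for $W_J$ of type $A_4\times A_1$ in $E_7$. In that case $\dim\t^w=2$ and $N(w)=\{\pm1\}$.
\end{itemize}

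\begin{proposition}\label{cores}
Let $W$ be irreducible and put $\fa=\t^{Z_W(w)}$. One can choose $V=V'$ or $V=\t^w$ so that, for every lift $x$, the space $V/V'$ is spanned by normals of reflections of $\t^x/V'$ induced by $Z(x)$, and the \emph{core}
\[
Y_x=(\t^x/V)/Z(x)
\]
has the following form.
\begin{itemize}
\item[(a)] If $w$ is not spherical, then $\t^w=V\oplus\fa$ orthogonally, and $Y_x$ is a torus of dimension $\dim\fa$ on which $\Omega_x$ acts by translations.
\item[(b)] If $w$ is spherical of degree $k$, then $w$ is plain, $\fa=0$, and $Y_x$ is a $k$-sphere on which $\Omega$ acts faithfully by rotations.
\end{itemize}
\end{proposition}
\begin{proof}
By Proposition \ref{lifting} the reflections of $N(w)$ are induced by $Z_W(w)$, so $\fa\subseteq U$. In (a) it suffices to arrange that $\t^w=V\oplus\fa$. Then $\widetilde Z(x)$ acts on $\t^x/V$ by translations, and $Z(x)$ acts through a lattice by Lemma \ref{collapse}.

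If $N(w)$ acts trivially on $U$, then $U=\fa$ and we take $V=V'$. By (H1) this covers $G_2$, $F_4$ and $E_6$.

In the classical types a point of $\t^w$ has one coordinate for each positive cycle. In type $A$ the group $N(w)$ consists of the length-preserving permutations of the cycles. In types $B$ and $C$ it consists of all length-preserving signed permutations of the positive cycles. The latter also holds in type $D$ if $w$ has a negative cycle or has no odd cycle. These groups are generated by reflections, so they act trivially on $U$. Three cases remain.

\begin{itemize}
\item Case $D_n$, with no negative cycles and $k\geq1$ odd cycles. We may take $w$ to be a permutation. A vector $\gamma\in P\cap(\t^w)^\perp$ has sum zero on each cycle. As there is an odd cycle, $\gamma$ is integral, so $\gamma=(1-w)\mu$ with $\mu\in\Z^n$. Adding the indicator vector of an odd cycle if necessary, we have $\mu\in Q$. Thus $w$ is plain and we may take $x=w$.

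Both $N(w)$ and the image of $Z_W(w)$ consist of the length-preserving signed permutations which change the signs of an even number of odd cycles. So $U$ is spanned by the odd cycles whose length is not repeated. If some odd length is repeated, we can change the sign of a cycle of that length together with any one coordinate of $U$. This is a reflection of $\t^w/V'$. Hence $\fa=0$, and we take $V=\t^w$.

Otherwise take $V=V'$. Under $\t^w/V\cong\R^k$, the images of $Q^w$, $P^w$ and $Z_W(w)$ are $L_k$, $L_k^*$ and $\cE_k$, and $\Omega\cong L_k^*/L_k$. For $k=1$ we obtain (a), and for $k\geq2$ Lemma \ref{sphere} gives (b).

\item Cases $E_7$ and $E_8$, with $\dim U\leq1$. Here $\fa=0$ and we take $V=\t^w$. If $U\neq0$, the element provided by Lemma \ref{minus} is a reflection of the line $\t^x/V'$.

\item Case $A_4\times A_1$ in $E_7$. Normalise the inner product so that $P=Q^*$, and take $J=\{1,2,3,4,6\}$ in the numbering of \cite{Bou}. The coweight $\varpi_7$ lies in $P^w$ and generates $\Omega$. A vector of $P$ orthogonal to $\varpi_7$ pairs integrally with all of $P$, so lies in $Q$. With \eqref{coxeter} this gives $P\cap(\t^w)^\perp=(1-w)P=(1-w)Q$, so $w$ is plain. Take $V=V'=0$. A linear isomorphism $\t^w\cong\R^2$ carries the index two inclusion $Q^w\subset P^w$ to $L_2\subset\Z^2$, and $Z_W(w)$ acts as $\{\pm1\}=\cE_2$. Lemma \ref{sphere} gives (b).\qedhere
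\end{itemize}
\end{proof}

\begin{remark}\label{Dcircle}
The discussion of type $D_n$ applies to all $n\geq3$. It shows that $\fa\neq0$ precisely when $w$ has no negative cycles and exactly one odd cycle. Such an element is plain, and $\Omega=\frac12\Z/2\Z$ acts freely on its core $\R/2\Z$.
\end{remark}

\section{Fixed sets and their quotients: the general case}

\begin{againA}\thmA\end{againA}

\begin{proof}
A lift $x\in\Gamma\rtimes W$ is the identity on $\z$ and restricts to a lift $x_i$ of $w_i$ on each $\t_i$. Its centraliser in $\Gamma\rtimes W$ lies in $\z\times\prod\widetilde Z(x_i)$. It contains $\prod Z(x_i)$ as a normal subgroup with quotient
\[
\cK_x=\cK\cap(\z\times\Omega_{x_1}\times\dots\times\Omega_{x_m}).
\]
By Proposition \ref{lifting} we can apply Lemma \ref{collapse} to \eqref{component} with the subspace $\bigoplus V_i'$. By Proposition \ref{cores} we can apply it again with $\bigoplus V_i/V_i'$. The result is
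\begin{equation}\label{model}
\t^x/Z_{\Gamma\rtimes W}(x)\ \simeq\ (\z\times Y_{x_1}\times\dots\times Y_{x_m})/\cK_x.
\end{equation}
Let $\Pi$ be the image of $\cK_x$ in the product of those $\Omega_i$ for which $w_i$ is spherical. It is a finite abelian $2$-group. The kernel of $\cK_x\to\Pi$ acts trivially on the spheres. It acts properly and cocompactly by translations on the product of $\z$ and the other cores, with quotient a torus of dimension $\dim\t^{Z_W(w)}$. So the right-hand side of \eqref{model} is $M_w/\Pi$.
\end{proof}

If every $w_i$ is plain, the sector is connected and $\cK_x=\cK$ in \eqref{model}.

\begin{againB}\thmB\end{againB}

\begin{proof}
With no spherical components, every component of either sector is homotopy equivalent to $\TT^a$, and Lemma \ref{count} gives the first statement. In general, by the same lemma, it suffices to construct maps
\[
M_w\xrightarrow{\ p\ }M_w/\Pi\xrightarrow{\ q\ }M_w
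\]
which are isomorphisms on homology and homotopy groups after inverting $2$.

Let $p$ be the quotient map. The $2$-group $\Pi$ acts by maps homotopic to the identity, so by the transfer $p$ is an isomorphism on $\Z[\frac12]$-homology.

Write $M_w/\Pi=\widetilde M/\widetilde\Pi$, where $\widetilde M=\R^a\times\prod S^{k_i}$ is simply connected and $\widetilde\Pi$ is an abelian group containing $\Z^a$ with index $|\Pi|$. The elements with fixed points act trivially on $\R^a$, so they generate a finite $2$-group $\Pi_0$. By Armstrong's theorem \cite{Arm}, the quotient of a simply connected manifold by a finite group generated by elements with fixed points is simply connected. Since $\widetilde\Pi/\Pi_0$ acts freely on $\widetilde M/\Pi_0$, this space is the universal cover of $M_w/\Pi$. The fundamental group is the abelian group $\widetilde\Pi/\Pi_0$, in which $\Z^a$ has index a power of $2$.

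Again by the transfer, $\widetilde M\to\widetilde M/\Pi_0$ is a $\Z[\frac12]$-homology isomorphism. Both spaces are simply connected, so by the Whitehead--Serre theorem it is an isomorphism on $\pi_i\otimes\Z[\frac12]$. Thus $p$ has the required properties.

For $q$, first project $M_w/\Pi$ to $\TT^a/\Pi\times\prod(S^{k_i}/\Pi)$. Identify the first factor with $\TT^a$. In each other factor collapse the complement of a small ball of principal orbits. Then $qp$ is a product of an isogeny and self-maps of spheres, all of degree a power of $2$ up to sign. So $qp$ has the required properties, and hence so does $q$.
\end{proof}

\section{Comparison of sectors}

In this section $G$ is semisimple, so $\cK\subseteq\Omega$.

\begin{againC}\thmC\end{againC}

\subsection{Quotients of products with $2$-spheres}

An elementary abelian $2$-subgroup $\Pi$ of $\mathrm{SO}(3)$ is trivial, is generated by a half-turn, or is a Klein four group of half-turns. Any two faithful rotation actions of $\Pi$ on $S^2$ are conjugate. Dividing by a half-turn doubles the angle about its axis. It follows that for $\Pi'\subseteq\Pi$ the quotient $S^2/\Pi'$ is again a sphere, on which $\Pi/\Pi'$ acts faithfully by rotations.

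\begin{lemma}\label{cup}
Let $\F_2^m$ act on $(S^2)^m$ by half-turns of the factors. Let $C\subseteq\F_2^m$ be a subgroup which is non-zero in exactly $s$ coordinates, and put $X_C=(S^2)^m/C$. The products of $m$ classes in $H^2(X_C;\Z)$ generate a subgroup of index $2^s/|C|$ in $H^{2m}(X_C;\Z)\cong\Z$.
\end{lemma}
\begin{proof}
The action preserves orientation and is free outside a set of codimension at least two. So $X_C$ is an oriented pseudomanifold, and the quotient map $p$ has degree $|C|$.

Let $\xi_i$ generate $H^2$ of the $i$th sphere, and let $d_i\in\{1,2\}$ be the order of the $i$th projection of $C$. Include the $i$th sphere in $(S^2)^m$ by placing fixed points in the other coordinates. On this sphere $p$ factors through the map $S^2\to S^2/C$ of degree $d_i$, so $p^*H^2(X_C)\subseteq\bigoplus\Z d_i\xi_i$. The projections $X_C\to S^2/C$ show that equality holds. The $m$-fold products therefore pull back to generators of the group $2^s\Z\,\xi_1\cdots\xi_m$, while $p^*H^{2m}(X_C)=|C|\Z\,\xi_1\cdots\xi_m$.
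\end{proof}

\begin{lemma}\label{bundle}
Let $\Pi\subset\mathrm{SO}(3)$ be an elementary abelian $2$-group which also acts on $\TT^a$ by translations. Call $(\TT^a\times S^2)/\Pi$ \emph{twisted} if $|\Pi|=4$ and the action on $\TT^a$ is free. Untwisted quotients are homeomorphic to $\TT^a\times S^2$. For given $a$, the twisted quotients are homeomorphic to one another and are not homotopy equivalent to $\TT^a\times S^2$.
\end{lemma}
\begin{proof}
After dividing by the kernel of the action on $\TT^a$, we may assume that this action is free. We then have a flat sphere bundle over the torus $\TT^a/\Pi$, with surjective holonomy $\Z^a\to\Pi$. Choose a basis of $\Z^a$ whose first vectors map to a basis of $\Pi$ and whose other vectors map to the identity. This shows that the total space depends only on $a$ and $|\Pi|$. For $|\Pi|\leq2$ the bundle is trivial, because a half-turn is joined to the identity in $\mathrm{SO}(3)$.

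For $|\Pi|=4$ it is the sphere bundle of $\ell_1\oplus\ell_2\oplus(\ell_1\otimes\ell_2)$, where $\ell_1,\ell_2$ are real line bundles with independent classes $\alpha,\beta\in H^1(\TT^a/\Pi;\F_2)$. This vector bundle has $w_2=\alpha\beta\neq0$. Its pullback is stably the tangent bundle of the total space, and pullback is injective on $H^2$ by the Gysin sequence. So the total space has $w_2\neq0$, unlike $\TT^a\times S^2$. By Wu's formula, $w_2$ is a homotopy invariant of closed manifolds.
\end{proof}

Suppose that $w_1$ is spherical of degree $2$ and no other $w_i$ is spherical. By the proof of Theorem \ref{structure}, the space \eqref{model} is twisted if and only if the following holds.
\begin{itemize}
\item[(T)] The first root system is of type $D$, the projection $\cK_x\to\Omega_1$ is onto, and it kills every element of $\cK_x$ which acts trivially on $\prod_{i>1}Y_{x_i}$.
\end{itemize}
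This condition depends only on the Sylow $2$-subgroup of $\cK_x$.

\subsection{The action of the centre on toral cores}

\begin{lemma}\label{circles}
Each type in $\cC$ has a plain element whose core is a circle on which $\Omega$ acts freely. Type $A_{4r-1}$, $r\geq2$, also has a plain element whose core is a circle on which $\Omega$ acts with kernel of order $2$.
\end{lemma}
\begin{proof}
For $D_5$ and $D_7$ use Remark \ref{Dcircle}. In type $A_{n-1}$ the lattice $P$ is the projection of $\Z^n$ to $\t$, and the coordinate sum on $\Z^n$ identifies $\Omega$ with $\Z/n$. Suppose that $w$ has a cycle of length $l$. Its indicator vector projects to an element of $P^w$ of class $l$, so $lP\subseteq Q+P^w$. If $\gamma=(1-w)t\in P$, the coordinates of $\gamma$ are congruent modulo $\Z$ and have sum zero on each cycle. So $l\gamma$ is integral and lies in $(1-w)P$. Hence
\begin{equation}\label{lsquare}
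l^2t\in Q+\t^w\qquad\text{whenever }(1-w)t\in P.
\end{equation}
In particular, a permutation with a cycle of length $1$ is plain.

For cycle type $(n-1,1)$, with $n\geq4$, the core is the circle $\t^w/Q^w$, and $\Omega=P^w/Q^w$ acts freely. For $n=4r\geq8$ take cycle type $(2r-1,2r-1,1,1)$. The sum of the coordinates of the two long cycles identifies the core with $\R/\Z$. The projection of the last basis vector generates $\Omega$ and translates this circle by $-2/n$.
\end{proof}

\begin{lemma}\label{uniform}
Let the type be $A_3$, $D_5$, $D_7$ or $A_{4r+1}$. Suppose that, for one lift $x$ of $w$, the Sylow $2$-subgroup of $\Omega_x$ acts non-trivially on $Y_x$. Then for every lift $x$ of $w$ the Sylow $2$-subgroup of $\Omega$ lies in $\Omega_x$ and acts freely on $Y_x$.
\end{lemma}
\begin{proof}
These types have no spherical elements, and Remark \ref{Dcircle} covers $A_3=D_3$, $D_5$ and $D_7$. Consider $A_{n-1}$ with $n=2e$ and $e$ odd. Let $y$ be the involution in $\Omega$.

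Suppose that $w$ has a cycle of odd length $l$. Then $y=ly$ is represented by some $\delta\in P^w$, so $y\in\Omega_x$ for every $x$. Let $\pi$ be the orthogonal projection to $\fa$. The core is $\fa/\Lambda_x$, where $\Lambda_x$ is the image under $\pi$ of the translation parts of $Z(x)$, and $y$ translates it by $\pi(\delta)$. By \eqref{lsquare} we can choose $t\in\t^x$ with $l^2t\in Q$. If $h\in Z(x)$ has translation part $q$, then $l^2(ht-t)$ lies in $Q^w$ and projects to $l^2\pi(q)$. Hence $\pi(Q^w)$ has odd index in $\Lambda_x$. Since $2\delta\in Q^w$, we have $\pi(\delta)\in\Lambda_x$ if and only if $\pi(\delta)\in\pi(Q^w)$. This condition is independent of $x$, as required.

Suppose instead that all the cycle lengths $l_c$ are even. We show that the hypothesis cannot hold. The element $x\in\widetilde Z(x)$ acts trivially on $\t^x$, so if its class in $\Omega$ has even order then $y$ acts trivially. Otherwise, for $t\in\t^x$, the image $s$ of $et$ in the diagonal torus $\t/Q$ of $\mathrm{SU}(n)$ is fixed by $w$. If $y\in\Omega_x$, then for some $g\in Z_W(w)$ the matrices $s$ and $-g(s)$ lie in the same component of the $w$-fixed group. Write $s_c$ for the entry of $s$ on the cycle $c$. The function $\prod_cs_c^{l_c/2}\in\{\pm1\}$ is constant on components and is $Z_W(w)$-invariant. Replacing $s$ by $-s$ multiplies it by $(-1)^e=-1$. Hence $y\notin\Omega_x$.
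\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{classification}]
We first construct a counterexample for each configuration. Any further components can be added as simply connected direct factors, with $w_i=1$. This multiplies both sectors by contractible spaces, so we ignore such components.

All the elements $w_i$ below are plain, both for the root system and for its dual. The two sectors are therefore the quotients of the product of the cores by $\cK$ and by $\cK^\perp$, up to homotopy. We write $y_i$ for an involution in $\Omega_i$. Each type $D_n$ in $\cD$ has a spherical element of degree $2$, with cycle type $(n-1,1)$. In (iii) and (iv) we take $w_1$ to be such an element, and let $z,z'$ be a basis of the Klein four group $\Omega_1$.

\begin{itemize}
\item Case (i), due to \cite{MNPW}. Take $\cK=0$, and cycle type $(n-4,3,1)$ or $(n-9,5,3,1)$ according as $n$ is odd or even. By Lemma \ref{sphere} the sectors are $S^3$ and $\R P^3$, or $S^4$ and the suspension of $\R P^3$. Their homology groups differ.

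\item Case (ii). Take $w_1,w_2$ spherical of degree $2$, $w_3=1$ and $\cK=\langle(y_1,y_2,y_3)\rangle$. The sector of $G$ is homotopy equivalent to $X_C$ with $C=\{(0,0),(1,1)\}$. The group $\cK^\perp$ projects onto $\widehat\Omega_1\times\widehat\Omega_2$, so the dual sector is homotopy equivalent to $S^2/\widehat\Omega_1\times S^2/\widehat\Omega_2\cong S^2\times S^2$. The indices in Lemma \ref{cup} are $2$ and $1$.

\item Case (iii). By Lemma \ref{circles}, choose $w_2,w_3$ in the two components from $\cC$ so that $\Omega_2,\Omega_3$ act freely on circles. Take $w_4=1$ and
\[
\cK=\langle(z,y_2,0,y_4),\ (z',0,y_3,0)\rangle.
\]
Condition (T) holds for $\cK$. Choose characters with $\chi_1(z)=\chi_4(y_4)=-1$ and $\chi_1(z')=1$. Then $(\chi_1,1,1,\chi_4)$ lies in $\cK^\perp$ and acts trivially on both circles, so (T) fails for $\cK^\perp$. Lemma \ref{bundle} distinguishes the sectors.

\item Case (iv). Let the second component be $A_{4r-1}$. By Lemma \ref{circles}, choose $w_2$ so that $\Omega_2$ acts with kernel $\langle y_2\rangle$, and $w_3$ so that $\Omega_3$ acts freely. Take
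\[
\cK=\langle(z,y_2,0),\ (z',0,y_3)\rangle.
\]
The first generator shows that (T) fails for $\cK$. Since $\cK\cap\Omega_1=0$, the group $\cK^\perp$ projects onto $\widehat\Omega_1$. These root systems are self-dual, so if $(\chi_1,\chi_2,\chi_3)\in\cK^\perp$ acts trivially on both circles then $\chi_2^2=1$ and $\chi_3=1$. As $y_2\in2\Omega_2$ we have $\chi_2(y_2)=1$, and hence $\chi_1=1$. So (T) holds for $\cK^\perp$, and Lemma \ref{bundle} applies again.
\end{itemize}

Conversely, suppose that no configuration occurs, and let $\cK$ and $w$ be arbitrary. The hypothesis is symmetric in $G$ and $G^\vee$. A spherical element of degree $k$ in type $D_n$ has $n\geq k^2$ and $n\equiv k$ modulo $2$. As (i) is excluded, every spherical $w_i$ has degree $2$ and belongs to a type in $\cD\cup\{E_7\}$. As (ii) is excluded, there are at most two of them. If there are none we use Theorem \ref{dyadic}. In the remaining cases we show that all components of both sectors have the same homotopy type, which suffices by Lemma \ref{count}. Writing $\mathrm{pr}_1$ for the first projection, we have
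\begin{equation}\label{annihilator}
\mathrm{pr}_1(\cK^\perp)=(\cK\cap\Omega_1)^\perp,\qquad
\cK^\perp\cap\widehat\Omega_1=(\mathrm{pr}_1\cK)^\perp.
\end{equation}

Suppose that $w_1$ and $w_2$ are spherical. All other $\Omega_i$ have odd order, so $\cK$ is the product of $\cK'=\cK\cap(\Omega_1\times\Omega_2)$ with a subgroup of the remaining factors. Each component is then homotopy equivalent to $\TT^a\times(S^2\times S^2)/\cK'$. Dividing first by $(\cK\cap\Omega_1)\times(\cK\cap\Omega_2)$ leaves a product of two spheres. The residual group has order $[\mathrm{pr}_1\cK:\cK\cap\Omega_1]$ and acts faithfully by rotations on each sphere. The quotient depends only on this order, which by \eqref{annihilator} is the same for $\cK^\perp$.

Finally suppose that only $w_1$ is spherical. If no component of either sector is twisted, Lemma \ref{bundle} completes the proof. Otherwise, by symmetry, we may assume that (T) holds for some lift $x$ for $G$. The Sylow $2$-subgroup of $\cK_x$ then induces a non-cyclic group of translations of $\prod_{i>1}Y_{x_i}$. If it moves $Y_{x_i}$, then $|\Omega_i|$ is even and $-1\notin W_i$, so the type lies in $\cC$ and $\Omega_i$ is cyclic. There are therefore at least two such indices, say $i=2,3$.

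As (iii) is excluded, $|\Omega_i|$ is odd for $i>3$. As (iv) is excluded, Lemma \ref{uniform} applies to $w_2$ and $w_3$. Its conclusion holds for $G^\vee$ too, since these root systems are self-dual. Thus for every lift the group $\cK_x$ contains the Sylow $2$-subgroup of $\cK$, and (T) reduces to
\[
\mathrm{pr}_1\cK=\Omega_1\quad\text{and}\quad\cK\cap\Omega_1=0.
\]
The same is true of $\cK^\perp$. By \eqref{annihilator}, duality exchanges these two conditions. So every component of both sectors is twisted, and Lemma \ref{bundle} completes the proof.
\end{proof}

\begin{againD}\thmD\end{againD}

\begin{proof}
Normalise so that $P=Q^*$. If $C=C^\perp$ then $\Gamma$ is self-dual and there is nothing to prove. Conversely assume sector duality. Since $G$ has no simple direct factor, both $C$ and $C^\perp$ are non-zero in every coordinate. For $I\subseteq\{1,\dots,m\}$, take $w_i$ spherical for $i\in I$ and $w_i=1$ otherwise. By \eqref{model} we have $X_{C_I}\simeq X_{(C^\perp)_I}$, where the subscript denotes projection to $\F_2^I$. Lemma \ref{cup} gives
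\[
2^{|I|}/|C_I|=2^{|I|}/|(C^\perp)_I|.
\]
The two sides count the vectors of $C^\perp$ and of $C$ with support contained in $I$. By induction on $|I|$, the vector with support exactly $I$ lies in $C$ if and only if it lies in $C^\perp$.
\end{proof}

\section{Applications}

\subsection{Cohomology of extended quotients}

Let $c_w$ be the number of components of the sector of $w$. The proof of Theorem \ref{dyadic} gives, for every compact connected Lie group, an isomorphism of graded rings
\[
H^*(\cT^w/Z_W(w);\Z[\tfrac12])\cong H^*(M_w;\Z[\tfrac12])^{c_w}.
\]
In particular the cohomology of the extended quotient has no odd torsion, and the Poincar\'e polynomial of the sector is $c_w(1+u)^a\prod_i(1+u^{k_i})$.

\subsection{Torsion in equivariant $K$-theory}

\begin{againE}\thmE\end{againE}

We show that the orbifold underlying a suitable spherical sector contributes a direct summand to $K_W^*(\cT)$, and then find torsion in that summand.

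\begin{proposition}\label{summand}
Let $J$ be a set of simple roots, $\cT^J$ the identity component of the $W_J$-fixed subgroup of $\cT$, and $N=\{g\in W:gJ=J\}\cong N_W(W_J)/W_J$. If no element of $N$ is a reflection of the Lie algebra of $\cT^J$, then $K_N^*(\cT^J)$ is a graded direct summand of $K_W^*(\cT)$.
\end{proposition}

The method of replacing a Plancherel component by a crossed product follows Plymen \cite{Ply}; see Clare and Crisp \cite{CC} for a general version with twisting. Let $\cH$ be the affine Hecke algebra, with equal parameters $q>1$, which deforms the group algebra of $\Gamma^*\rtimes W$. We use three results.

\begin{itemize}
\item[(1)] There is an isomorphism of integral $K$-groups $K_*(C_r^*(\cH))\cong K_*(C^*(\Gamma^*\rtimes W))=K_W^*(\cT)$. This is the main theorem of Solleveld \cite{Sol}.

\item[(2)] Let $\delta$ be a discrete series representation of the semisimple Hecke algebra attached to $J$. Twisting by $t\in\cT^J$ and inducing gives unitary representations $\pi_t$ of $\cH$ on a fixed finite-dimensional space $V$. Let $\mathcal W$ be the stabiliser of $(J,\delta)$ in the Weyl groupoid. For $g\in\mathcal W$ there are unitary intertwiners $I(g,t)$ from $\pi_t$ to $\pi_{gt}$, continuous in $t$ and multiplicative up to scalars. The algebra $C(\cT^J,\End V)^{\mathcal W}$ of invariants under conjugation by these is a direct summand of $C_r^*(\cH)$. This is the Fourier isomorphism of Delorme and Opdam \cite{DO1}.

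\item[(3)] The stabiliser $\mathcal W_t$ is the semidirect product of a normal subgroup generated by reflections of the tangent space and a complement $\mathfrak R_t$. The operators $I(g,t)$, $g\in\mathfrak R_t$, are linearly independent. This is the Knapp--Stein theorem for $\cH$, proved in \cite{DO2}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{summand}]
Take $\delta$ to be the Steinberg character. An arrow from $J$ to itself in the Weyl groupoid consists of an element of $N$ and a twist by a finite order character of the lattice of the semisimple Hecke algebra. The group $N$ fixes $\delta$. No non-trivial twist does, because $\delta$ is one-dimensional. Hence $\mathcal W=N$.

The finite Hecke algebra of $W$ acts on $V$, independently of $t$, by the representation induced from the sign character for $W_J$. This contains the sign character exactly once, say on the line $\C v$. Every $I(g,t)$ preserves that line, so after rescaling by continuous functions of modulus one we may assume $I(g,t)v=v$. The intertwiners are now strictly multiplicative, and they make $\cT^J\times V$ an $N$-equivariant vector bundle.

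Its sections form a Hilbert module over $C(\cT^J)\rtimes N$ whose algebra of compact operators is $C(\cT^J,\End V)^N$. Since $N$ contains no reflections, $\mathfrak R_t=N_t$. By (3) the group algebra of $N_t$ acts faithfully on $V$, so every irreducible representation of $N_t$ occurs in the fibre at $t$. The module is therefore full. Thus $C(\cT^J)\rtimes N$ is Morita equivalent to a direct summand of $C_r^*(\cH)$, and (1) completes the proof.
\end{proof}

For $k=3$ the next lemma concerns the space group $F222$; compare the $K$-theory computations for space groups by Shiozaki, Sato and Gomi \cite{SSG}.

\begin{lemma}\label{crystal}
For $k=3,4$ the group $K^k_{\cE_k}(\R^k/L_k)$ contains an element of order $2$.
\end{lemma}
\begin{proof}
Put $X=\R^k/L_k$ and $H=L_k\rtimes\cE_k$. Divide $\R^k$ into cubes with vertex set $\frac12\Z^k$. Say that a cell has type $(i,j)$ if, among the coordinates which are constant on it, $i$ lie in $\Z$ and $j$ lie in $\Z+\frac12$. Such a cell has dimension $k-i-j$. Its stabiliser in $H$ fixes it pointwise and is isomorphic to $\cE_i\times\cE_j$, where $\cE_0$ is trivial.

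The equivariant Atiyah--Hirzebruch spectral sequence has zero odd rows, and its even rows consist of the Bredon cohomology groups $B^p$. A $p$-cochain assigns to each orbit of oriented $p$-cells a virtual character of its stabiliser, and the coboundary is the signed sum of restrictions from the faces.

Cells of codimension at most one have trivial stabiliser. So $B^k=H^k(X/\cE_k;\Z)=\Z$ by Lemma \ref{sphere}. Evaluating characters gives
\[
B^p\otimes\C\cong\bigoplus_{g\in\cE_k}H^p(X^g/\cE_k;\C).
\]
For $g\neq1$, a component of $X^g$ is the image of an affine subspace defined by fixing some coordinates, including say $t_i=b\in\frac12\Z$. For each free coordinate $t_j$, the map $(t_i,t_j)\mapsto(2b-t_i,2b-t_j)$ lies in $H$ and is a reflection of that subspace. By Lemma \ref{collapse} the components of $X^g/\cE_k$ are contractible. Hence $B^{k-2}$ is finite.

A cell of type $(2,0)$ has stabiliser of order $2$. For a $(k-2)$-cochain $f$, let $\phi(f)\in\Z/2$ be the sum, over the orbits of such cells, of the multiplicity of the sign character in $f$. Define $\phi'$ similarly using type $(0,2)$. We claim that both vanish on coboundaries.

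Consider the cochain given by an irreducible character $\chi$ on the orbit of one $(k-3)$-cell $\tau$. The value of $\phi$ on its coboundary counts the $H_\tau$-orbits of adjacent cells of type $(2,0)$ on whose stabiliser $\chi$ is non-trivial. If $\tau$ has type $(3,0)$, there are three orbits of adjacent cells, whose stabilisers are the three subgroups of order $2$ in $\cE_3$. The character $\chi$ is non-trivial on none or two of them. If $\tau$ has type $(2,1)$, there are two orbits of type $(2,0)$, with the same stabiliser. For the other types there are none. This proves the claim for $\phi$, and the argument for $\phi'$ is the same.

A cochain supported on one orbit of type $(2,0)$ or $(0,2)$, with value $\sgn-1$, is a cocycle. So $(\phi,\phi')$ maps $B^{k-2}$ onto $(\Z/2)^2$.

Non-zero differentials raise $p$ by at least $3$. As $k\leq4$ and $\dim X=k$, none enters or leaves $B^{k-2}$. Hence $K^k_{\cE_k}(X)$ has a subgroup which is an extension of the finite group $B^{k-2}$ by a quotient of $B^k=\Z$. This subgroup is finitely generated, has rank at most one and maps onto $(\Z/2)^2$. It therefore contains an element of order $2$.
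\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
For $\Spin(2n)$ we have $\cK=0$. By \eqref{model} each component of each sector is homotopy equivalent to a torus or a sphere, so its cohomology is torsion-free.

Let $w$ have cycle type $(n-4,3,1)$ if $n$ is odd and $(n-9,5,3,1)$ if $n$ is even. It is spherical of degree $k\in\{3,4\}$, with $k\equiv n$ modulo $2$. For the corresponding $J$, the proof of Proposition \ref{cores} gives $\cT^J=\R^k/L_k$ and $N=\cE_k$. This group contains no reflections. By Proposition \ref{summand} and Lemma \ref{crystal}, $K_W^n(\cT)$ contains an element of order $2$.

The universal coefficient theorem for the type I algebra $C(\cT)\rtimes W$ embeds $\operatorname{Ext}(K_W^n(\cT),\Z)$ in the equivariant $K$-homology group $K^W_{n+1}(\cT)$. Since $K_W^n(\cT)$ is finitely generated, this gives an element of order $2$ there. Finally, the Poincar\'e duality of \cite{NPWK} gives an integral isomorphism $K^W_{n+1}(\cT)\cong K_W^{n+1}(\cT^\vee)$.
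\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{Car} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem{CC} P. Clare and T. Crisp, \emph{Reduced $C^*$-algebras and $K$-theory for reductive $p$-adic groups}, arXiv:2603.29965.

\bibitem{DO1} P. Delorme and E. M. Opdam, \emph{The Schwartz algebra of an affine Hecke algebra}, J. reine angew. Math. 625 (2008), 59--114.

\bibitem{DO2} P. Delorme and E. M. Opdam, \emph{Analytic $R$-groups of affine Hecke algebras}, J. reine angew. Math. 658 (2011), 133--172.

\bibitem{How} R. B. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) 21 (1980), 62--80.

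\bibitem{KT} M. Krishnasamy and D. E. Taylor, \emph{Normalisers of parabolic subgroups in finite unitary reflection groups}, arXiv:1712.09563.

\bibitem{MNPW} D. Majda, G. A. Niblo, R. Plymen and N. Wright, \emph{Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group}, arXiv:2607.07525.

\bibitem{NPWK} G. A. Niblo, R. Plymen and N. Wright, \emph{Poincar\'e duality and Langlands duality for extended affine Weyl groups}, Ann. K-Theory 3 (2018), 491--522.

\bibitem{NPWA} G. A. Niblo, R. Plymen and N. Wright, \emph{Stratified Langlands duality in the $A_n$ tower}, J. Noncommut. Geom. 13 (2019), 193--225.

\bibitem{NPWE} G. A. Niblo, R. Plymen and N. Wright, \emph{Centralisers, complex reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230.

\bibitem{Ply} R. J. Plymen, \emph{Reduced $C^*$-algebra for reductive $p$-adic groups}, J. Funct. Anal. 88 (1990), 251--266.

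\bibitem{SSG} K. Shiozaki, M. Sato and K. Gomi, \emph{Atiyah--Hirzebruch spectral sequence in band topology: general formalism and topological invariants for 230 space groups}, Phys. Rev. B 106 (2022), 165103.

\bibitem{Sol} M. Solleveld, \emph{Topological $K$-theory of affine Hecke algebras}, Ann. K-Theory 3 (2018), 395--460.

\bibitem{Tha} M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and commuting elements of Lie groups}, Internat. Math. Res. Notices (2001), no. 22, 1169--1193.

\end{thebibliography}

\end{document}
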